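\documentclass[aps,pra,onecolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\sT}{\mathsf T}
\newcommand{\sO}{\mathsf O}
\newcommand{\sB}{\mathsf B}
\newcommand{\sbb}{\mathsf b}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{On the Electrodynamic Origin of the Scattering Process in Quantum Optics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Radiation pressure on a quantum mirror is modelled in quantum stochastic calculus by a scattering process whose matrix $S(q)$ depends on the mirror position. This model has been obtained by solving Maxwell's equations for a fixed mirror and afterwards declaring $q$ to be an operator. We derive it from a Hamiltonian. The system is a movable body of bound charges, minimally coupled to the quantized electromagnetic field in one or three dimensions. We make no rotating wave, dipole or small displacement approximation, and we retain the creation of photon pairs by the motion. As the speed of light $c$ tends to infinity at fixed wavelength and photon flux, the joint state of body and light converges in norm to the solution of the quantum stochastic equation. This holds at every coupling strength and carrier wavelength. For regular inputs, including coherent pulses, the error is $O(c^{-1/2})$, and this order is optimal. The limit selects the fractional linear form of the scattering matrix, with an explicit renormalized exchange operator. Mirrors and levitated particles are treated as examples, and the statistics of measurements on the output light are shown to converge.
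\end{abstract}

\maketitle

\section{Introduction}

Of the fundamental noises in the calculus of Hudson and Parthasarathy \cite{HP}, the scattering processes $\Lambda_{jk}(t)$ are the hardest to connect with a physical Hamiltonian. They are also the ones needed for radiation pressure, since a mirror neither emits nor absorbs the light that pushes it. For a body with position $q$ and mechanical Hamiltonian $H=p^2/2m+V(q)$, the natural quantum stochastic differential equation (QSDE) is
\begin{equation}
dU(t)=\big\{(S_{jk}(q)-\delta_{jk})\,d\Lambda_{jk}(t)-iH\,dt\big\}U(t),\qquad U(0)=1,
\label{QSDE}
\end{equation}
where repeated channel indices are summed and $\hbar=1$.

Gough \cite{Gough} pointed out that smearing $\Lambda_{jk}$ does not determine $S$. For one and the same exchange matrix $E$, two natural schemes give
\begin{equation}
S=e^{-iE}\qquad\text{and}\qquad S=\frac{1-\frac i2E}{1+\frac i2E}.
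\label{schemes}
\end{equation}
He proposed instead to quantize the true modes of a dielectric at fixed $q$, following Ley and Loudon \cite{LL}, to make a white noise assumption, and then to let $q$ become an operator. This gives (\ref{QSDE}), but the last two steps are not deduced from any dynamics. Barchielli \cite{Bar} likewise adopts (\ref{QSDE}), with $S=e^{i\phi}e^{ivq}$, as a model of a perfect mirror.

There is a real difficulty in these steps. Once $q$ is dynamical, the modes and the vacuum move with the body. The Hamiltonian is then quartic in the fields, it creates photon pairs, and no spectral gap protects the vacuum.

\subsection{Earlier Work}

Limit theorems for scattering processes are given in \cite{Cheb,G05,G06,BGGN}. In particular, Bouten, Gohm, Gough and Nurdin \cite{BGGN} prove strong convergence for one channel with bounded coefficients. In these results the quadratic part of the coupling conserves photon number from the outset. The adiabatic elimination theorems \cite{GvH,BHS} start from a QSDE. The low density limit \cite{Dum} and the rigorous versions \cite{DFT,AHN} of the Joos--Zeh formula \cite{JZ} concern massive scatterers whose number is conserved. Tenuta and Teufel \cite{TT,Ten} treat slow particles dressed by a massless field, and obtain Hamiltonian effective dynamics with radiative corrections.

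Hamiltonians for moving mirrors are well known \cite{BC,Law,MD}, including models with internal oscillators \cite{GBH}. Recent treatments of photon recoil \cite{Maurer,Lednev} and of large mirror displacements \cite{RCH} are at the level of physical approximations. We know of no earlier proof of (\ref{QSDE}) from electrodynamics.

\subsection{The Present Result}

We prove that (\ref{QSDE}) is the limit $c\to\infty$ of the Maxwell--Lorentz theory of a movable polarizable body, with
\begin{equation}
S(q)=e^{-ik_0n\cdot q}\,S\,e^{ik_0n\cdot q}.
\label{Sq}
\end{equation}
Here $k_0$ is the carrier wave number, $n$ is the direction of propagation, and $S$ is the classical scattering operator of the body at rest. Physically, the limit says that the mechanical frequencies, the recoil frequency, the photon flux and the pulse bandwidth are small compared with the optical frequencies and linewidths.

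The model is set up in Section \ref{s:modes} and the theorem is stated in Section \ref{s:io}. We prove it first for a single photon and then in Fock space. Three standard devices are used: the Lee--Low--Pines frame \cite{LLP}, the identification map of scattering theory in Fock space \cite{DG}, and a corrected test vector as in \cite{Kurtz}.

\section{Field Modes of a Moving Dielectric}
\label{s:modes}

\subsection{The Classical Model}

We treat two geometries together. For $d=1$ the body is a mirror and the light has a fixed transverse polarization. For $d=3$ the body is a particle of fixed orientation in free space. The vector potential $A$ is in the Coulomb gauge. The potential $V$ is smooth and bounded below, and its derivatives of order two and higher are bounded.

As in \cite{Hop,GBH}, the body carries internal oscillators $X_1,\dots,X_J$. Its polarization is $\sum_jX_jg_j(r-q)$, where the $g_j$ are real Schwartz functions (vector valued if $d=3$). Put $\rho_j=-\nabla\cdot g_j$ for $d=3$, and $\rho_j=0$ for $d=1$. The Lagrangian is
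\begin{align}
L={}&\frac m2\dot q^2-V(q)+\frac1{2c}\big(\|\dot A\|^2+|\dot X|^2\big)-\frac c2\big(\|\nabla\times A\|^2+|\kappa X|^2\big)\nonumber\\
&+\sum_j\int\big[\dot X_jg_j(r-q)+\dot q\,X_j\rho_j(r-q)\big]\cdot A(r)\,dr .
\end{align}
The square bracket is the conserved current of the bound charges. The real positive definite matrix $\kappa$ includes their Coulomb energy. With this normalization the optical response of the body, as a function of wave number, does not depend on $c$.

We refer the field to the body by the canonical transformation $A(r)\to A(r+q)$, after which $p$ is the total momentum. We also use $Y=\kappa^{-1}\pi_X$ as a coordinate, with conjugate momentum $-\kappa X$. Write $\varphi=(A,Y)$, and $\pi$ for its conjugate momentum. The Hamiltonian becomes
\begin{equation}
\frac{(p-P)^2}{2m}+V(q)+\frac c2\big(\|\pi\|^2+\|\sT\varphi\|^2\big),\qquad P_a=-\langle\pi,D_a\varphi\rangle ,
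\label{Hcl}
\end{equation}
for $a=1,\dots,d$, where $\omega_0=|\nabla|$ and
\begin{equation}
\sT\varphi=(\omega_0A,\ \kappa Y-GA),\qquad D_a\varphi=(\partial_aA,\ \kappa^{-1}M_aA),\qquad (GA)_j=\int g_j\cdot A,\qquad (M_aA)_j=\int\rho_jA_a .
\end{equation}

\subsection{Mode Functions}

The Fourier transform in polar coordinates identifies the complexified space of transverse potentials with $L^2((0,\infty),dk;\fk)$. The channel space $\fk$ is $\mathbb C^2$ for $d=1$, and the space of square integrable tangent fields on the unit sphere for $d=3$. Then $\omega_0=k$ and $-i\partial_a=kn_a$, where the $n_a$ are commuting bounded self-adjoint operators on $\fk$.

A \emph{form factor} is a smooth function $\lambda$ from $(0,\infty)$ to the operators $\mathbb C^J\to\fk$ which is $O((1+k)^{-s})$ for every $s$. It defines the operator $A\mapsto\int\lambda(k)^\dag A(k)\,dk$. The operator $G$ has a form factor, which we call $\gamma$. The operators $Gn_a$, $M_a$ and $M_a\omega_0^{-1}$ also have form factors, the last because $\rho_j$ is a divergence.

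Let $\cK=L^2((0,\infty);\fk)\oplus\mathbb C^J$, with inclusions $i_A$ and $i_Y$ of the two summands. Both $\sT$ and $\sT^\dag$ are injective. Hence $\sT=\sO\omega$ with $\sO$ unitary and $\omega=(\sT^\dag\sT)^{1/2}$ injective. Let $\cK^s$ be the domain of $(1+\omega_0\oplus0)^s$. The operators $\sT^\dag\sT$ and $\sT\sT^\dag$ differ from $\omega_0^2\oplus0$ by finite rank operators with range in $\cK^\infty=\bigcap_s\cK^s$. It follows that $\cK^s$ is also the domain of $(1+\omega)^s$, and that $\sO$ and $\sO^\dag$ are bounded on each $\cK^s$.

Define
\begin{equation}
\Delta(k)=\frac{\kappa^2}{k^2}-1-\int_0^\infty\frac{\gamma(k')^\dag\gamma(k')}{k'^2-k^2-i0}\,dk'=\Delta_R(k)-\frac{i\pi}{2k}\gamma(k)^\dag\gamma(k),
\end{equation}
where $\Delta_R$ is Hermitian and smooth in $k>0$. Fix any $k_0>0$. On a compact interval $I_0\subset(0,\infty)$ with $k_0$ in its interior, there is a smooth solution $\Xi(k):\fk\to\mathbb C^J$ of
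\begin{equation}
\Delta(k)\,\Xi(k)=\gamma(k)^\dag .
\label{Xi}
\end{equation}
This is clear if $\Delta(k_0)$ is invertible. The other case is dealt with in Appendix \ref{a:dark}.

The superposition of incoming modes with amplitude $F\in L^2(I_0;\fk)$ is $u[F]=(A,Y)$, where
\begin{equation}
A(k')=F(k')+\gamma(k')\int\frac{\Xi(k)F(k)}{k'^2-k^2-i0}\,dk,\qquad Y=\int k^{-2}\kappa\,\Xi(k)F(k)\,dk .
\label{modes}
\end{equation}
We have
\begin{equation}
\frac1{k'^2-k^2-i0}=\frac1{2k}\Big[\frac1{k'-k-i0}-\frac1{k'+k}\Big],
\label{pf}
\end{equation}
and the Hilbert transform is bounded on $L^2$. Therefore $u$ is bounded into every $\cK^s$.

By (\ref{Xi}), the vector $\xi=\kappa Y-GA$ equals $\int\Xi F\,dk$. Substituting this in $\omega^2(A,Y)=(\omega_0^2A-G^\dag\xi,\kappa\xi)$ gives $\omega^2u[F]=u[k^2F]$. Hence
\begin{equation}
\phi(\omega)\,u[F]=u[\phi F]
\label{calc}
\end{equation}
for every continuous function $\phi$ on $(0,\infty)$.

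The scattering operator at the carrier is
\begin{equation}
S=1+\frac{i\pi}{k_0}\,\gamma(k_0)\,\Xi(k_0).
\label{S}
\end{equation}
Equation (\ref{Xi}) gives $\gamma\Xi-(\gamma\Xi)^\dag=\Xi^\dag(\Delta^\dag-\Delta)\Xi=(i\pi/k)(\gamma\Xi)^\dag\gamma\Xi$. Thus $S^\dag S=1$, and $S$ is unitary since $S-1$ has finite rank.

\subsection{The Hamiltonian}

We quantize on the Fock space $\Gamma(\cK)$, with vacuum $\Omega$, by setting $\varphi=(2\omega)^{-1/2}(a+a^\dag)$ and $\pi=-i(\omega/2)^{1/2}(a-a^\dag)$. Apart from a constant, the last term of (\ref{Hcl}) is $cH_f$ with $H_f=d\Gamma(\omega)$.

Call an operator \emph{elementary} if it equals $i_YLi_A^\dag\sO$, where $L$ has a form factor. Such an operator has finite rank, and both it and its adjoint map $\cK$ into $\cK^\infty$. We may write
\begin{equation}
D_a=Z_a\omega,\qquad Z_a=(in_a\oplus0)\,\sO+Z_a',\qquad Z'_a=i_Y\kappa^{-1}M_a\omega_0^{-1}i_A^\dag\sO .
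\label{Z}
\end{equation}
Here $Z_a'$ is elementary and $Z_a$ is bounded on each $\cK^s$. In a real orthonormal basis, the normally ordered form of $P_a$ is
\begin{equation}
P_a=d\Gamma(\sbb_a)+\frac i2\sum_{\mu\nu}(\sB_a)_{\mu\nu}\big(a_\mu a_\nu-a_\mu^\dag a_\nu^\dag\big),
\label{P}
\end{equation}
\begin{equation}
\sbb_a=-\tfrac i2\,\omega^{1/2}(Z_a-Z_a^\dag)\,\omega^{1/2},\qquad \sB_a=\tfrac12\,\omega^{1/2}(Z_a+Z_a^\dag)\,\omega^{1/2}.
\end{equation}
The operator $\sB_a$ describes the creation of pairs by the motion.

Let $\mathfrak D$ consist of the finite particle vectors whose $l$-particle components lie in $(\cK^s)^{\otimes l}$ for all $s$. We write $\|\cdot\|_s$ for the corresponding norms. The next lemma is proved in Appendix \ref{a:pair}.

\begin{lemma}
\label{l:pair}
There are elementary operators $R_a$ such that
\begin{equation}
Z_a+Z_a^\dag=Z_a'+Z_a'^\dag+\int_0^\infty e^{-\tau\omega}\big(\omega R_a+R_a^\dag\omega\big)e^{-\tau\omega}\,d\tau .
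\label{Lyap}
\end{equation}
The operator $(1+\omega)^s\sB_a(1+\omega)^s$ is Hilbert--Schmidt for every $s$. Moreover, there are vectors $\eta_a,\zeta\in\mathfrak D$ with
\begin{equation}
P_a\Omega=H_f\eta_a,\qquad \sum_aP_a^2\Omega=2mE_{\rm vac}\,\Omega+H_f\zeta,\qquad E_{\rm vac}=\frac1{4m}\sum_a\|\sB_a\|_{\rm HS}^2 .
\label{eta}
\end{equation}
\end{lemma}

In particular $P_a$ preserves $\mathfrak D$, and on the $l$-particle sector
\begin{equation}
\|P_a\psi\|_s\le C_s^{\,l+1}\|\psi\|_{s+1}.
\label{Pbound}
\end{equation}
Let $\fh=L^2(\mathbb R^d)$. Let $\fh^r$ be the Hilbert space of those $\psi$ with $q^\alpha p^\beta\psi\in\fh$ for $|\alpha|+|\beta|\le r$. The operator
\begin{equation}
H_c=\frac1{2m}\sum_a(p_a-P_a)^2+V(q)+cH_f
\label{Hc}
\end{equation}
is symmetric and bounded below on the finite particle vectors with components in $\fh^2\otimes(\cK^s)^{\otimes l}$ for all $s$. From now on $H_c$ denotes any self-adjoint extension, for instance the Friedrichs extension. Our estimates are the same for all of them.

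\section{Input-Output Formulation}
\label{s:io}

\subsection{QSDE Model}

The limit model lives on $\fh\otimes\Gamma(L^2(\mathbb R;\fk))$, where the real variable is the arrival time of a photon. We take $S(q)$ from (\ref{Sq}) and (\ref{S}). In the interaction picture with respect to $H$, equation (\ref{QSDE}) has a bounded unitary coefficient, and its solution is explicit. Suppose that the arrival times lying in $(0,t)$ are $y_1<\dots<y_l$. Then on the $N$-photon sector
\begin{equation}
(U(t)\Psi)(y)=e^{-i(t-y_l)H}S_l(q)\cdots e^{-i(y_2-y_1)H}S_1(q)\,e^{-iy_1H}\,\Psi(y),
\label{kicks}
\end{equation}
where $S_j(q)$ acts on the channel index of photon $j$. The Schr\"odinger picture state is
\begin{equation}
\Psi(t)(x)=(U(t)\Psi)(x_1+t,\dots,x_N+t).
\end{equation}
Thus $x>0$ describes the input and $x<0$ the output.

To an envelope $f\in L^2(\mathbb R;\fk)$ we associate the narrow band amplitude
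\begin{equation}
f_c(k)=\sqrt{\frac c{2\pi}}\int e^{ic(k-k_0)x}f(x)\,dx,\qquad j_cf=\big(f_c|_{k>0},\,0\big)\in\cK .
\end{equation}
States of the limit model are mapped into the physical Hilbert space by
\begin{equation}
\cJ_c=\Gamma(j_c)\,e^{ik_0q\cdot d\Gamma(n)} .
\end{equation}
The exponential refers the carrier phases to the body. The map $\Gamma(j_c)$ then places free wave packets on top of the vacuum that moves with the body. The operator $\cJ_c$ is a partial isometry, and $\cJ_c^\dag\cJ_c\to1$ strongly.

\subsection{The Limit Theorem}

We call $\Psi$ \emph{regular} if each $N$-photon component $\Psi_N$ lies in $H^1(\mathbb R^N;\fh^3\otimes\fk^{\otimes N})$ and vanishes on the hyperplanes $x_j=0$. We denote this Sobolev norm by $\|\Psi_N\|_*$, and the photon number operator of the limit model by $\mathsf N$.

\begin{theorem}
Let $k_0>0$ and $t_0>0$ be arbitrary, and set
\begin{equation}
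\delta_c(t,\Psi)=\big\|e^{-itH_c}\cJ_c\Psi-\cJ_c\,e^{-it(E_{\rm vac}+ck_0\mathsf N)}\,\Psi(t)\big\| .
\end{equation}
\begin{enumerate}
\item[(i)] For every $\Psi$ we have $\sup_{0\le t\le t_0}\delta_c(t,\Psi)\to0$ as $c\to\infty$.
\item[(ii)] There is a constant $C$, independent of $c\ge1$, such that for all regular $\Psi$
\begin{equation}
\sup_{0\le t\le t_0}\delta_c(t,\Psi)\le c^{-1/2}\sum_{N\ge0}C^{N+1}\|\Psi_N\|_* .
\label{rate}
\end{equation}
\item[(iii)] If $S\ne1$, then for each $t>0$ there is a regular one-photon state with $\liminf_{c\to\infty}c^{1/2}\delta_c(t,\Psi)>0$.
\end{enumerate}
\end{theorem}

Take the body in a state $\psi\in\fh^3$ and a coherent pulse with amplitude $\beta\in H^1_0((0,\infty);\fk)$. Then $\|\Psi_N\|_*\le\|\psi\|_{\fh^3}\|\beta\|_{H^1}^N/\sqrt{N!}$, so the series in (\ref{rate}) converges at every intensity. Part (i) follows from (ii), because regular finite particle vectors are dense and all the operators involved are contractions. Part (ii) is proved in Sections \ref{s:one} and \ref{s:many}, and part (iii) in Appendix \ref{a:sharp}.

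\subsection{Remarks}

Suppose $\Delta_R(k_0)$ is invertible. Then (\ref{Xi}) reads $\Xi=\Delta_R^{-1}\gamma^\dag(1+\frac{i\pi}{2k_0}\gamma\Xi)$. Solving for $\gamma\Xi$ gives
\begin{equation}
S=\frac{1-\frac i2E}{1+\frac i2E},\qquad E=-\frac\pi{k_0}\,\gamma(k_0)\,\Delta_R(k_0)^{-1}\gamma(k_0)^\dag .
\label{Cayley}
\end{equation}
So the second scheme in (\ref{schemes}) applies, provided the exchange operator contains the polarizability renormalized by the principal value integral in $\Delta_R$. Pair creation survives in the limit only through the phase $E_{\rm vac}t$.

The theorem concerns a dispersive body with finitely many internal modes and smooth charge distributions, at zero temperature and over bounded times. We do not quantize a moving medium whose refractive index is constant at all frequencies. Section \ref{s:ex} shows that the scattering matrices of such media nevertheless occur as limits.

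\section{Single Particle Scattering}
\label{s:one}

Put $\eps=c^{-1/2}\le1$, and let $\cP=H^1(\mathbb R\setminus\{0\};\fk)$ be the space of envelopes which may jump at the origin. In this section $O(\eps)$ denotes a term, linear in $f$, whose norm is at most $C\eps\|f\|_\cP$.

\subsection{Two Estimates on Wave Packets}

Let $f'$ be the derivative away from the origin and $[f]=f(0^+)-f(0^-)$. Integration by parts gives
\begin{equation}
(k-k_0)f_c(k)=\frac{i\eps}{\sqrt{2\pi}}\,[f]+i\eps^2(f')_c(k).
\label{ibp}
\end{equation}
The function $\min(1,|k-k_0|^{-1})$ is bounded and square integrable, and $\|(f')_c\|=\|f'\|$. Therefore
\begin{equation}
\min(1,|k-k_0|)\,f_c=O(\eps)\quad\text{in }L^2(\mathbb R;\fk).
\label{tail}
\end{equation}

Next let $\theta(k)$ be smooth and compactly supported, with values in the Hilbert--Schmidt operators from $\fk$ to some Hilbert space. Then
\begin{equation}
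\int\theta(k)f_c(k)\,dk=\eps\int\check\theta(y)f(y/c)\,dy,\qquad \check\theta(y)=\frac1{\sqrt{2\pi}}\int e^{i(k-k_0)y}\theta(k)\,dk .
\label{pair}
\end{equation}
Point evaluations are uniformly bounded on $\cP$, and $\|\check\theta\|_{\rm HS}$ is integrable. Hence (\ref{pair}) defines an operator on $\cP$ of \emph{Hilbert--Schmidt} norm at most $C\eps$.

\subsection{The Momentum of a Scattered Photon}

Choose a smooth cutoff $\chi$, supported inside $I_0$ and equal to $1$ near $k_0$. Define
\begin{equation}
\iota f=u[\chi f_c],\qquad W=1_{x>0}+S\,1_{x<0},\qquad \sigma_a=k_0W^\dag n_aW .
\end{equation}
The map $\iota$ is bounded from $L^2(\mathbb R;\fk)$ into each $\cK^s$, uniformly in $c$. The operator $\sigma_a$ multiplies by the incoming momentum before the arrival and by the outgoing momentum after it. Both $W$ and $\sigma_a$ are bounded on $\cP$. By (\ref{calc}) and (\ref{ibp}),
\begin{equation}
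c(\omega-k_0)\,\iota f=\iota\,(i\partial_xf)\qquad\text{for }f\in H^1(\mathbb R;\fk).
\label{inter}
\end{equation}

\begin{lemma}
\label{l:one}
For every $s$,
\begin{equation}
\|\iota-j_cW\|_{\cP\to\cK}+\|\sbb_a\iota-\iota\sigma_a\|_{\cP\to\cK^s}+\|\sB_a\iota\|_{{\rm HS}(\cP,\cK^s)}\le C_s\eps .
\end{equation}
\end{lemma}

\begin{proof}
Insert (\ref{pf}) into (\ref{modes}) with $F=\chi f_c$. The component $Y$, and the term containing $(k'+k)^{-1}$, are $O(\eps)$ in $\cK^s$ by (\ref{pair}). In the remaining integral, (\ref{tail}) allows us to replace $\chi\Xi/2k$ by its value at $k_0$, with an error $O(\eps)$ in $L^2$. We then use the identity
\[
\int_{\mathbb R}\frac{f_c(k)}{k'-k-i0}\,dk=2\pi i\,(1_{x<0}f)_c(k').
\]
After multiplication by $\gamma(k')$ the error is $O(\eps)$ in every $\cK^s$. Finally, (\ref{tail}) for $1_{x<0}f$ allows us to replace $\gamma(k')$ by $\chi(k')\gamma(k_0)$. In view of (\ref{S}), we have shown that
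\begin{equation}
\iota f=\big(\chi\,(Wf)_c,\,0\big)+O(\eps)\quad\text{in every }\cK^s .
\label{far}
\end{equation}
Together with (\ref{tail}), this gives the first bound.

For the third bound, let $R=i_YLi_A^\dag\sO$ be elementary. By (\ref{calc}),
\[
Ru[F]=i_YL\omega_0\,i_A^\dag u[k^{-1}F],\qquad R^\dag u[F]=\sO^\dag i_AL^\dag\, i_Y^\dag u[F].
\]
By (\ref{modes}), each of these has the form $\int\theta(k)F(k)\,dk$. Here $\theta(k):\fk\to\cK^s$ has rank at most $J$ and is smooth on $I_0$, for every $s$. Consequently $(\omega R_a+R_a^\dag\omega)u[F]=\int\theta_1(k)F(k)\,dk$, with a smooth $\theta_1$ of bounded rank. Using (\ref{calc}) again, the integral in (\ref{Lyap}) maps $u[F]$ to
\[
\int(\omega+k)^{-1}\theta_1(k)F(k)\,dk .
\]
Thus $\sB_a\iota f$ has the form (\ref{pair}), which proves the third bound.

For the second bound, apply $-iD_a$ to (\ref{far}). The term containing $M_a$ is $O(\eps)$ by (\ref{pair}), and $-i\partial_a$ acts as $kn_a$. By (\ref{tail}), and (\ref{far}) for $\sigma_af$, we obtain
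\[
-iD_a\iota f=\iota\sigma_af+O(\eps).
\]
Also $\omega^{\pm1/2}\iota f=k_0^{\pm1/2}\iota f+O(\eps)$ in every $\cK^s$, by (\ref{calc}) and (\ref{tail}). On the range of $\iota$ we have $\sbb_a=-i\omega^{1/2}D_a\omega^{-1/2}+i\sB_a$. The second bound now follows from the third.
\end{proof}

\section{Stochastic Jump Evolutions}
\label{s:many}

We now prove (\ref{rate}). By the triangle inequality it suffices to treat a regular $N$-photon state $\Psi$. In this section $N$ is a fixed integer, and constants do not depend on $N$, on $c$, or on $t\in[0,t_0]$.

\subsection{Removing the Jumps}

Set
\begin{equation}
\Phi(t)=\Gamma(W)^\dag e^{ik_0q\cdot d\Gamma(n)}\Psi(t),\qquad \Pi_a=p_a-d\Gamma(\sigma_a).
\end{equation}
Then $\cJ_c\Psi(t)=\Gamma(j_cW)\Phi(t)$.

\begin{lemma}
\label{l:reg}
The norms of $\Phi(t)$ in $L^2(\mathbb R^N;\fh^3\otimes\fk^{\otimes N})$ and in $H^1(\mathbb R^N;\fh^2\otimes\fk^{\otimes N})$ are at most $C^{N+1}\|\Psi\|_*$. As a function with values in $L^2(\mathbb R^N;\fh^1\otimes\fk^{\otimes N})$, it is Lipschitz in $t$ and satisfies, for almost all $t$,
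\begin{equation}
i\dot\Phi=\Big(d\Gamma(i\partial_x)+\frac{\Pi^2}{2m}+V\Big)\Phi .
\label{Phi}
\end{equation}
\end{lemma}

\begin{proof}
Follow a fixed configuration $y$ of arrival times in (\ref{kicks}). At an arrival $\Phi$ is continuous, because $S^\dag e^{ik_0n\cdot q}S(q)=e^{ik_0n\cdot q}$. Between arrivals it evolves under
\[
h_y(t)=\frac1{2m}\Big(p-\sum_j\sigma^{(j)}(y_j-t)\Big)^2+V,
\]
where $\sigma^{(j)}$ acts on the $j$th channel index. Hence $\Phi(t,x)=v_y(t,0)\Phi(0,y)$, where $y_j=x_j+t$ and $v_y$ is the propagator of $h_y$.

For our class of potentials, $e^{-itH}$ is bounded on each $\fh^r$, uniformly for bounded $t$. This is standard \cite{Fuj}: the commutator of $H$ with a monomial of degree $r$ in $q,p$ is bounded from $\fh^r$ to $\fh$, and Gronwall's inequality applies. The operators $e^{\pm ik_0n\cdot q}$ are bounded on $\fh^r\otimes\fk$. By (\ref{kicks}), $v_y$ is a product of $O(N+1)$ such factors and of unitaries on the channel spaces. Its norm on $\fh^r\otimes\fk^{\otimes N}$ is therefore at most $C^{N+1}$.

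The difference $h_y(t)-h_{y'}(t)$ is of first order in $p$. It vanishes outside a set of times of measure at most $\sum_j|y_j-y_j'|$. By Duhamel's formula, $v_y$ is Lipschitz in $y$ as a map from $\fh^3\otimes\fk^{\otimes N}$ to $\fh^2\otimes\fk^{\otimes N}$, with constant $C^{N+1}$.

Since $\Psi$ vanishes where $W$ jumps, $\Phi(0)$ lies in $H^1(\mathbb R^N;\fh^3\otimes\fk^{\otimes N})$ with norm at most $C^{N+1}\|\Psi\|_*$. The two bounds follow. Differentiating the formula for $\Phi(t,x)$ gives the Lipschitz property and (\ref{Phi}).
\end{proof}

\subsection{Signal Photons and Virtual Pairs}

Let $\eta\in\mathfrak D$ be an $l$-particle vector and $\Phi$ an $N$-photon wave function. Define
\begin{equation}
I(\eta,\Phi)=\binom{l+N}{N}^{1/2}{\rm Sym}\big(\eta\otimes\iota^{\otimes N}\Phi\big),
\end{equation}
and extend linearly in $\eta$. The variable $q$ is a spectator here. This map sends $a^\dag(f_1)\cdots a^\dag(f_N)$ acting on the vacuum to $a^\dag(\iota f_1)\cdots a^\dag(\iota f_N)\eta$. For fixed $\eta$ we have
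\begin{equation}
\|I(\eta,\Phi)\|_s\le C_s^{N+1}\|\Phi\| .
\label{Ibound}
\end{equation}
For $\Phi\in H^1(\mathbb R^N)$, equation (\ref{inter}) gives the exact relation
\begin{equation}
c(H_f-k_0N)\,I(\eta,\Phi)=c\,I(H_f\eta,\Phi)+I\big(\eta,d\Gamma(i\partial_x)\Phi\big).
\label{Hf}
\end{equation}

Let $\|\Phi\|_\cP$ now denote the $H^1$ norm on $(\mathbb R\setminus\{0\})^N$. We claim that
\begin{equation}
\big\|P_aI(\eta,\Phi)-I(P_a\eta,\Phi)-I\big(\eta,d\Gamma(\sigma_a)\Phi\big)\big\|_s\le C_s^{N+1}\eps\,\|\Phi\|_\cP .
\label{split}
\end{equation}
To see this, take the three terms of (\ref{P}) in turn.

\begin{itemize}
\item The pair creation term commutes with creation operators, so it produces no error.
\item The term $d\Gamma(\sbb_a)$ acts on one factor at a time. On each of the $N$ signal factors, Lemma \ref{l:one} replaces $\sbb_a\iota$ by $\iota\sigma_a$ with an error of the stated size.
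\item The pair annihilation term contracts two factors with $\sB_a$. When both belong to $\eta$, it contributes to $I(P_a\eta,\Phi)$. Each of the other contractions, of which there are at most $(l+N)^2$, involves a signal factor. It is given by the bilinear form $(f,v)\mapsto\langle\bar v,\sB_a\iota f\rangle$. This form extends to $\cP\otimes\cK$ with norm $\|\sB_a\iota\|_{\rm HS}\le C\eps$.
\end{itemize}
This proves (\ref{split}). The Hilbert--Schmidt bound is needed in the last step because the photons become entangled through the body.

\subsection{Convergence of the Evolutions}

From here on, $O(\eps)$ means a vector of norm at most $C^{N+1}\eps\|\Psi\|_*$. Let $L_c=H_c-ck_0N-E_{\rm vac}$.

Apply (\ref{split}) twice. The first error is linear in $\Phi$ and commutes with $p$, and (\ref{Pbound}) controls the action of $P_a$ on it. The operator $d\Gamma(\sigma_a)$ is bounded by $Nk_0$ in the norm $\|\cdot\|_\cP$. With Lemma \ref{l:reg} we find
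\[
(p_a-P_a)^2I(\Omega,\Phi)=I(\Omega,\Pi_a^2\Phi)-2I(P_a\Omega,\Pi_a\Phi)+I(P_a^2\Omega,\Phi)+O(\eps).
\]
Combining this with (\ref{eta}), (\ref{Phi}) and (\ref{Hf}) gives
\begin{equation}
(L_c-i\partial_t)\,I(\Omega,\Phi)=-\frac1m\sum_aI(H_f\eta_a,\Pi_a\Phi)+\frac1{2m}I(H_f\zeta,\Phi)+O(\eps).
\label{res}
\end{equation}
The two explicit terms are the counter-rotating ones, and they are of order one. We cancel them by adding a cloud of virtual pairs.

Since $\Pi_a\Phi$ jumps at $x_j=0$, we first smooth it. Let $\sigma_a^c$ agree with $\sigma_a$ for $|x|\ge1/c$ and be affine in between. Put $\Pi_a^c=p_a-d\Gamma(\sigma_a^c)$. Boundedness of point evaluations on $H^1$ gives
\begin{equation}
(\Pi_a^c-\Pi_a)\Phi=O(\eps),\qquad c^{-1}\big[d\Gamma(i\partial_x),\Pi_a^c\big]\Phi=O(\eps).
\label{ramp}
\end{equation}
Our approximate solution is
\begin{equation}
\psi_c(t)=I(\Omega,\Phi)+\frac1{mc}\sum_aI(\eta_a,\Pi_a^c\Phi)-\frac1{2mc}I(\zeta,\Phi).
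\end{equation}
By Lemma \ref{l:reg} it lies in the domain on which (\ref{Hc}) was defined. For fixed $c$ it is Lipschitz in $t$ and bounded in the graph norm.

Apply $L_c-i\partial_t$ to the two corrections and use (\ref{Hf}). The contributions of $cI(H_f\eta,\cdot)$ cancel the explicit terms in (\ref{res}) up to $O(\eps)$, by the first estimate in (\ref{ramp}). What remains is a fixed linear combination of the vectors
\[
\frac1c\,I\big(\eta,(d\Gamma(i\partial_x)-i\partial_t)\Phi'\big),\qquad \frac1c\Big(\frac{(p-P)^2}{2m}+V-E_{\rm vac}\Big)I(\eta,\Phi'),
\]
where $(\eta,\Phi')$ is $(\eta_a,\Pi_a^c\Phi)$ or $(\zeta,\Phi)$. The first vector is $O(\eps)$ by (\ref{Phi}), the second estimate in (\ref{ramp}), and the $\fh^3$ bound on $\Phi$. The second is $O(\eps^2)$ by (\ref{Pbound}), (\ref{Ibound}) and the same bound.

Hence $(L_c-i\partial_t)\psi_c=O(\eps)$, and Duhamel's formula yields
\[
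e^{-itL_c}\psi_c(0)-\psi_c(t)=O(\eps).
\]
The corrections in $\psi_c$ are $O(\eps^2)$. Replacing $\iota$ by $j_cW$ one factor at a time, Lemma \ref{l:one} gives
\[
\psi_c(t)=\Gamma(j_cW)\Phi(t)+O(\eps)=\cJ_c\Psi(t)+O(\eps).
\]
Using this at times $0$ and $t$ proves (\ref{rate}). \qed

\section{Examples}
\label{s:ex}

\subsection{A Thin Mirror}

Take $d=1$ and a single oscillator with an even profile $g$, whose unitary Fourier transform is $\hat g$. Then (\ref{Cayley}) gives
\[
E=-\frac{\mu k_0}2\begin{bmatrix}1&1\\1&1\end{bmatrix},\qquad \mu=\frac{2\pi\hat g(k_0)^2}{k_0^2\,\Delta_R(k_0)} .
\]
Label inputs and outputs by the side of the mirror (right, left), as in \cite{Gough}. This relabels the output channels, and (\ref{Sq}) becomes
\begin{equation}
\frac1{1-\frac i2\mu k_0}\begin{bmatrix}\frac i2\mu k_0\,e^{-2ik_0q}&1\\1&\frac i2\mu k_0\,e^{2ik_0q}\end{bmatrix}.
\end{equation}
This is the singular dielectric point of \cite{Gough}, except that the last entry is printed there with a minus sign. The plus sign is required for unitarity.

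As $g\to g_0\delta$, the principal value integral tends to zero and $\mu\to g_0^2/(\kappa^2-k_0^2)$, the bare polarizability. The even channel then acquires the phase $(1+\frac i2\mu k_0)/(1-\frac i2\mu k_0)$ rather than $e^{i\mu k_0}$. If $\Delta_R(k_0)=0$ and $\hat g(k_0)\ne0$, we obtain the perfect mirror, with reflection coefficients $-e^{\mp2ik_0q}$.

\subsection{General Lossless Mirrors}

Consider any real dielectric profile in one dimension with vacuum on both sides. Its wave equation is real, so its scattering matrix satisfies $\mathsf CS\mathsf C=S^{-1}$, where $\mathsf C(z_+,z_-)=(\bar z_-,\bar z_+)$. Thus $S$ has orthonormal eigenvectors $v_j=\mathsf Cv_j$, with eigenvalues $e^{2i\vartheta_j}$.

For each eigenvalue different from $1$, choose a real profile $g_j$ such that the $j$th column of $\gamma(k_0)$ is $\lambda v_j$. We scale all profiles in proportion to $\lambda>0$. Now define $\kappa^2$ by the condition
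\[
\Delta_R(k_0)=\frac{\pi\lambda^2}{2k_0}\,{\rm diag}(\cot\vartheta_j).
\]
The resulting matrix is real and symmetric and equals $k_0^2+O(\lambda^2)$, so it is positive for small $\lambda$. By (\ref{S}), the eigenvalue on $v_j$ is $1+2i/(\cot\vartheta_j-i)=e^{2i\vartheta_j}$.

Hence every two-sided QSDE of the input-output formulation in \cite{Gough} that comes from a rigidly displaced lossless profile is the limit of a Hamiltonian (\ref{Hc}) with at most two oscillators.

\subsection{A Levitated Particle}

Take $d=3$, a scalar $\kappa$, and three profiles $g(|r|)e_j$ along the coordinate axes, with $\hat g(k_0)\neq0$. Then $\Delta$ is a scalar, and
\[
S(q)=1+\Big(\frac{\Delta(k_0)^*}{\Delta(k_0)}-1\Big)\,e^{-ik_0n\cdot q}\,Q_{\rm dip}\,e^{ik_0n\cdot q},
\]
where $Q_{\rm dip}$ projects onto the electric dipole waves. In a coherent beam $\beta(t)\in\fk$, the arrivals in (\ref{kicks}) are Poisson with rate $\|\beta\|^2$. Tracing out the light gives
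\begin{equation}
\partial_t\varrho(q,q')=-i[H,\varrho](q,q')+\Big(\big\langle S(q')\beta,S(q)\beta\big\rangle-\|\beta\|^2\Big)\varrho(q,q').
\end{equation}
This equation of Joos--Zeh type contains the optical forces and the recoil heating. Our derivation does not require the particle, or its wave function, to be small compared with the wavelength.

\section{Quantum Measurement}

Let $\Psi$ be a unit vector. The exact state, referred to the limit space and stripped of its carrier phase, is
\[
\Psi_c(t)=e^{it(E_{\rm vac}+ck_0\mathsf N)}\cJ_c^\dag e^{-itH_c}\cJ_c\Psi .
\]
We have $\|\Psi_c(t)-\Psi(t)\|\le\delta_c(t,\Psi)+\|(1-\cJ_c^\dag\cJ_c)\Psi(t)\|$, which tends to zero. For regular $\Psi$ the last term also obeys a bound of the form (\ref{rate}), by (\ref{tail}) and Lemma \ref{l:reg}.

Now let $\mathsf M$ be any positive operator valued measure on the output light. Examples are photon counting and homodyne detection over $[0,t]$. For a set $B$ of records, the unnormalized conditional state of the body is
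\[
\varrho_c(B)={\rm tr}_{\rm light}\big\{\mathsf M(B)\,|\Psi_c(t)\rangle\langle\Psi_c(t)|\big\}.
\]
Define $\varrho(B)$ in the same way from $\Psi(t)$. Quantum operations contract the trace norm. So for every finite partition $\{B_i\}$ of the records,
\begin{equation}
\sum_i\|\varrho_c(B_i)-\varrho(B_i)\|_1\le2\,\|\Psi_c(t)-\Psi(t)\| .
\end{equation}
The law of the record and the conditional state therefore converge jointly in total variation, uniformly over all measurements. For coherent pulses as above the error is $O(c^{-1/2})$. In this sense the quantum filters for (\ref{QSDE}) considered in \cite{Gough} are asymptotically exact for the Hamiltonian (\ref{Hc}).

\appendix

\section{The Pair Creation Kernel}
\label{a:pair}

We prove Lemma \ref{l:pair}, suppressing the index $a$. Put $r=in\oplus0$ and $Z^0=r\sO-\sO^\dag r$. Then $Z+Z^\dag=Z^0+Z'+Z'^\dag$. Since $\omega=\sO^\dag\sT=\sT^\dag\sO$, we have on $\cK^1$
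\[
\omega Z^0+Z^0\omega=\sO^\dag(\sT r-r\sT^\dag)\sO+(r\sT-\sT^\dag r).
\]
Direct calculation gives $r\sT=\sT^\dag r$ and
\[
\sT r-r\sT^\dag=-i_YG(in)i_A^\dag+\text{H.c.}
\]
From $\sT i_Y=i_Y\kappa$ we also get $\sO^\dag i_Y=\omega\,i_Y\kappa^{-1}$. Therefore
\[
\omega Z^0+Z^0\omega=\omega R+R^\dag\omega,\qquad R=-i_Y\kappa^{-1}G(in)i_A^\dag\sO ,
\]
and $R$ is elementary. Differentiate $e^{-\tau\omega}Z^0e^{-\tau\omega}$ in $\tau$ and integrate from $0$ to $\infty$. As $\omega$ is injective, $e^{-\tau\omega}\to0$ strongly, and (\ref{Lyap}) follows.

On the space of Hilbert--Schmidt operators, let $\omega_L$ and $\omega_R$ denote left and right multiplication by $\omega$. These are commuting positive injective operators, and the integral in (\ref{Lyap}) equals
\[
Z^0=\frac{\omega_L}{\omega_L+\omega_R}\,R+\frac{\omega_R}{\omega_L+\omega_R}\,R^\dag .
\]
Both quotients are contractions commuting with $\omega_L$ and $\omega_R$. Hence $(1+\omega)^s(Z+Z^\dag)(1+\omega)^s$ is Hilbert--Schmidt for all $s$, and so is $(1+\omega)^s\sB(1+\omega)^s$.

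It follows that $P\Omega$ is a two-particle vector of the form
\[
P\Omega=(\omega^{1/2}\otimes\omega^{1/2})z,\qquad z\in\bigcap_s(\cK^s)^{\otimes2},
\]
with $\|P\Omega\|^2=\frac12\|\sB\|_{\rm HS}^2$. The inequality $\sqrt{kk'}\le\frac12(k+k')$ shows that $\eta=H_f^{-1}P\Omega$ exists and belongs to $\mathfrak D$.

The vacuum component of $P^2\Omega$ is $\|P\Omega\|^2\Omega$. Its two-particle and four-particle components are multiples of the symmetrizations of $(\sbb\otimes1)P\Omega$ and $P\Omega\otimes P\Omega$. The operator $\sbb$ has a left factor $\omega^{1/2}$. So each of these two vectors is $\omega^{1/2}\otimes\omega^{1/2}$, acting on the first two factors, applied to a vector with all norms $\|\cdot\|_s$ finite. The same inequality then gives $\zeta\in\mathfrak D$. \qed

\section{Dark Modes}
\label{a:dark}

Suppose $\Delta(k_0)$ is singular, and let $Q$ be the orthogonal projection onto its kernel. If $\Delta(k_0)\xi=0$, the imaginary part of $\langle\xi,\Delta(k_0)\xi\rangle=0$ gives $\gamma(k_0)\xi=0$. Then $\Delta(k_0)^\dag\xi=0$ as well. Hence $Q\Delta(k_0)=0$ and $Q\gamma(k_0)^\dag=0$.

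Put $\Theta(k)=1-Q+Q/(k-k_0)$. Then $\Theta\Delta$ and $\Theta\gamma^\dag$ extend smoothly through $k_0$. At $k_0$ the first is block triangular. Its diagonal blocks are the invertible restriction of $\Delta(k_0)$ to the range of $1-Q$, and $Q\Delta'(k_0)Q$.

For nonzero $\xi$ in the kernel, $\|\gamma(k')\xi\|^2$ vanishes to second order at $k_0$. We may therefore differentiate under the integral to get
\[
\langle\xi,\Delta'(k_0)\xi\rangle=-\frac{2|\kappa\xi|^2}{k_0^3}-2k_0\int_0^\infty\frac{\|\gamma(k')\xi\|^2}{(k'^2-k_0^2)^2}\,dk'<0 .
\]
So $\Theta\Delta$ is invertible near $k_0$, and $\Xi=(\Theta\Delta)^{-1}\Theta\gamma^\dag$ is a smooth solution of (\ref{Xi}).

\section{Optimality of the Rate}
\label{a:sharp}

We prove part (iii) of the theorem. The idea is that the solution of the QSDE jumps when a photon arrives, whereas energy conservation prevents the exact state from doing so.

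Choose $v\in\fk$ with $Sv\ne v$, a Schwartz function $\psi\neq0$, and $f\in C_c^\infty(0,\infty)$ with $f(t)\ne0$. Let $\Psi=\psi\otimes fv$. We first check that
\begin{equation}
\sup_{c\ge1}\|(H_c-ck_0)\cJ_c\Psi\|<\infty .
\label{energy}
\end{equation}
Here $\cJ_c\Psi=j_cF^0$, where $F^0=e^{ik_0n\cdot q}\Psi$ is smooth in $x$ and vanishes near $x=0$. The vectors $j_cF^0$ are bounded in each $\fh^2\otimes\cK^s$, which controls the first two terms of (\ref{Hc}).

For the third term, we use
\[
k_0\|(\omega-k_0)j_cF^0\|\le\|(\omega^2-k_0^2)j_cF^0\|\le\|(k^2-k_0^2)F^0_c\|+C\|GF_c^0\| .
\]
The first term on the right is $O(1/c)$. In the second, split $\gamma$ as $\chi\gamma+(1-\chi)\gamma$. The first piece gives $O(1/c)$ by (\ref{pair}), because $\|F^0(x)\|\le C|x|$. The second piece gives $O(1/c)$ by (\ref{ibp}), because $[F^0]=0$. This proves (\ref{energy}).

At time $t$, the function $F=e^{ik_0n\cdot q}\Psi(t)=W\Phi(t)$ has the jump
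\[
[F]=f(t)\,(1-S)\,e^{ik_0n\cdot q}\big(e^{-itH}\psi\otimes v\big).
\]
This is nonzero, since $(1-S)e^{ik_0n\cdot q}v$ is real analytic in $q$ and nonzero at $q=0$. Pick a Schwartz function $\phi$ for which the partial inner product $w=\langle\phi,[F]\rangle\in\fk$ is nonzero.

The function $(k+k_0)w$ is not a linear combination of the rapidly decreasing columns of $\gamma$. We can therefore choose $A\in C_c^\infty((0,\infty);\fk)$ such that
\[
GA=0,\qquad \alpha:=\int(k+k_0)\langle A(k),w\rangle\,dk\ne0 .
\]
Define the one-photon vectors
\[
\tau=\phi\otimes(\omega+k_0)(A,0),\qquad \tau'=\phi\otimes(\omega^2-k_0^2)(A,0)=\phi\otimes\big((k^2-k_0^2)A,\,0\big).
\]
Then $(H_c-ck_0)\tau-c\tau'$ is a fixed vector, independent of $c$. With (\ref{energy}) this gives
\[
\langle\tau',e^{-itH_c}\cJ_c\Psi\rangle=O(1/c).
\]
On the other hand, (\ref{ibp}) gives
\[
\langle\tau',\cJ_c\Psi(t)\rangle=\frac{i\alpha}{\sqrt{2\pi c}}+O(1/c).
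\]
Hence $\liminf_{c\to\infty}c^{1/2}\delta_c(t,\Psi)\ge|\alpha|/(\sqrt{2\pi}\,\|\tau'\|)>0$. \qed

\begin{thebibliography}{99}
\bibitem{HP} R. L. Hudson and K. R. Parthasarathy, Commun. Math. Phys. \textbf{93}, 301 (1984).
\bibitem{Gough} J. E. Gough, \emph{On the scattering process in quantum optics}, arXiv:1409.3527.
\bibitem{LL} M. Ley and R. Loudon, J. Mod. Opt. \textbf{34}, 227 (1987).
\bibitem{Bar} A. Barchielli, arXiv:1506.07261.
\bibitem{Cheb} A. M. Chebotarev, arXiv:quant-ph/9702061.
\bibitem{G05} J. Gough, arXiv:quant-ph/0309056.
\bibitem{G06} J. Gough, arXiv:math-ph/0511046.
\bibitem{BGGN} L. Bouten, R. Gohm, J. Gough and H. Nurdin, arXiv:1409.2260.
\bibitem{GvH} J. Gough and R. van Handel, arXiv:math-ph/0609015.
\bibitem{BHS} L. Bouten, R. van Handel and A. Silberfarb, arXiv:0712.2276.
\bibitem{Dum} R. D\"umcke, Commun. Math. Phys. \textbf{97}, 331 (1985).
\bibitem{DFT} D. D\"urr, R. Figari and A. Teta, arXiv:quant-ph/0210199.
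\bibitem{AHN} R. Adami, M. Hauray and C. Negulescu, arXiv:1310.7199.
\bibitem{JZ} E. Joos and H. D. Zeh, Z. Phys. B \textbf{59}, 223 (1985).
\bibitem{TT} L. Tenuta and S. Teufel, arXiv:math-ph/0702067.
\bibitem{Ten} L. Tenuta, arXiv:0707.1215.
\bibitem{BC} G. Barton and A. Calogeracos, Ann. Phys. (N.Y.) \textbf{238}, 227 (1995).
\bibitem{Law} C. K. Law, Phys. Rev. A \textbf{51}, 2537 (1995).
\bibitem{MD} P. A. Maia Neto and D. A. R. Dalvit, arXiv:quant-ph/0004057.
\bibitem{GBH} C. R. Galley, R. O. Behunin and B. L. Hu, arXiv:1204.2569.
\bibitem{Maurer} P. Maurer, C. Gonzalez-Ballestero and O. Romero-Isart, Phys. Rev. A \textbf{108}, 033714 (2023).
\bibitem{Lednev} M. Lednev, U. Deli\'c, J. Feist and C. Gonzalez-Ballestero, arXiv:2605.29609.
\bibitem{RCH} A. E. Rubio Lopez, H.-T. Cho and B.-L. Hu, arXiv:2608.29429.
\bibitem{LLP} T. D. Lee, F. E. Low and D. Pines, Phys. Rev. \textbf{90}, 297 (1953).
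\bibitem{DG} J. Derezi\'nski and C. G\'erard, Rev. Math. Phys. \textbf{11}, 383 (1999).
\bibitem{Kurtz} T. G. Kurtz, J. Funct. Anal. \textbf{12}, 55 (1973).
\bibitem{Hop} J. J. Hopfield, Phys. Rev. \textbf{112}, 1555 (1958).
\bibitem{Fuj} D. Fujiwara, J. Analyse Math. \textbf{35}, 41 (1979).
\end{thebibliography}

\end{document}
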